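\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\let\eps=\varepsilon
\let\wt=\widetilde
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\du}{\delta u}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title[The low Mach number limit in critical $L^p$ spaces]
{A short proof of the low Mach number limit in critical $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a shorter proof of the theorem of Danchin and He on global existence and the low Mach number limit for the barotropic Navier-Stokes equations with ill-prepared data in critical $L^p$ spaces. It covers the whole space and the torus, density dependent viscosities, and the full range of exponents. All nonlinear terms are bounded by one argument. Solutions are built from linear equations by a time delay, without local well-posedness theory or a continuation criterion. The rates of convergence follow in all dimensions at once from the dispersive inequality for waves.
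\end{abstract}
\maketitle

Consider a viscous barotropic fluid at Mach number $\eps$ in $\Omega=\R^d$ or $\T^d$, with $d\geq2$. If its density is written $\rho^\eps=1+\eps a^\eps$, then $a^\eps$ and the velocity $u^\eps$ obey
\begin{equation}\label{eq:NSC}
\left\{\begin{aligned}
&\partial_ta^\eps+\frac{\dv u^\eps}\eps=-\dv(a^\eps u^\eps),\\
&\partial_tu^\eps+u^\eps\cdot\nabla u^\eps+\frac{P'(\rho^\eps)}{\rho^\eps}\frac{\nabla a^\eps}\eps
=\frac1{\rho^\eps}\dv\bigl(2\mu(\rho^\eps)D(u^\eps)+\lambda(\rho^\eps)\dv u^\eps\Id\bigr).
\end{aligned}\right.
\end{equation}
Here $D(u)$ is the symmetric part of $\nabla u$. The functions $P,\lambda,\mu$ are smooth, with $P'(1)=1$, $\mu:=\mu(1)>0$ and $\nu:=\lambda(1)+2\mu(1)>0$. Let $\cQ:=\nabla\Delta^{-1}\dv$ and $\cP:=\Id-\cQ$. As $\eps\to0$, the velocity should approach a solution of
\begin{equation}\label{eq:NS}
\partial_tv+\cP(v\cdot\nabla v)-\mu\Delta v=0,\qquad v|_{t=0}=v_0.
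\end{equation}

This limit has been justified for smooth solutions \cite{KM}, for weak solutions \cite{DG,LM}, and in critical spaces built on $L^2$ \cite{D3,D4}. Danchin and He \cite{DH} proved that, for ill-prepared data, $L^2$ information is needed only on the low frequencies of $(a^\eps,\cQ u^\eps)$. Our purpose is to reach their theorem by a shorter route. At fixed Mach number, the $L^p$ theory goes back to \cite{CD,CMZ,H}, and its range of exponents has been enlarged in \cite{GSY,CG}. Large data with $L^2$ type critical regularity are treated in \cite{F}. These works use Besov spaces of summation index one, and do not contain the theorem of \cite{DH}.

\medbreak
We follow the notation of \cite[Chap.~2]{BCD}. Fix a smooth radial nonincreasing function $\chi$, equal to $1$ on $B(0,3/4)$ and supported in $B(0,4/3)$. Set $\dot S_j:=\chi(2^{-j}D)$, $\ddj:=\dot S_{j+1}-\dot S_j$ and $z_j:=\ddj z$. For distributions such that $\dot S_jz\to0$ uniformly as $j\to-\infty$, let
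$$
\|z\|_{\dot B^s_{q,\varrho}}:=\bigl\|2^{js}\|z_j\|_{L^q}\bigr\|_{\ell^\varrho},\qquad
\|z\|_{\wt L^m(\dot B^s_{q,\varrho})}:=\bigl\|2^{js}\|z_j\|_{L^m(L^q)}\bigr\|_{\ell^\varrho}.
$$
Time runs over $\R_+$ unless an interval is specified. If $\partial_tz-\kappa\Delta z=f$ and $1\leq q\leq\infty$, then on any interval $[0,T]$ we have \cite[Cor.~2.5]{BCD}
\begin{equation}\label{eq:heat}
\|z_j\|_{L^\infty(L^q)}+\kappa4^j\|z_j\|_{L^1(L^q)}\leq C_d\bigl(\|z_j(0)\|_{L^q}+\|f_j\|_{L^1(L^q)}\bigr).
\end{equation}

We keep from \cite{DH} the rescaling, the splitting of frequencies, and the interpolation which brings products back to $L^2$. The proof is simplified in four places.
\begin{itemize}
\item Every nonlinear term, those due to variable viscosity included, is a product $f\,\partial z$ of two factors of the same kind. One argument bounds them all, without using the $L^2$ norms of the factors. The Leibniz rule replaces the commutator lemma for $\cQ$ of \cite{DH}.
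\item The single unknown $\cQ u+\nabla a$ gives the linear estimates at both low and high frequencies. It is present in the energy functional of \cite{D1} and is a linear form of the velocity of Bresch and Desjardins \cite{BD}. At high frequencies it plays the part of Haspot's effective velocity \cite{H}.
\item We delay the nonlinear terms in time, a device familiar from Tonelli's method and from \cite{CKN}. The global bound then follows by induction. This removes the critical local existence theory and the adapted blow-up criterion on which \cite{DH} relies.
\item We use dispersion, as in \cite{DG,D3}, but only on time intervals of parabolic length. There the $TT^*$ argument (see \cite{GV}) reduces to Young's inequality. Global Strichartz estimates, interpolation of space-time Besov spaces and a separate proof for $d=2$ are no longer needed. Related estimates for damped waves appear in \cite{GSY,CG}.
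\end{itemize}
Apart from elementary Littlewood-Paley theory and the energy method for linear systems, we quote only the Aubin-Lions-Simon lemma and the dispersive inequality for the wave equation.

\section{The main statement}

Let $\wt\eps:=\eps\nu$, and let $j_0$ be a large integer depending only on $d$. The index $j$ is \emph{low} if $2^j\wt\eps\leq2^{j_0}$, and \emph{high} otherwise. A superscript $\ell$ or $h$ on a norm restricts the sum to these indices.\footnote{In \cite{DH} one takes instead the norms of the low and high frequency parts of the function. Only the blocks next to the threshold are affected, and by Plancherel's identity and Bernstein's inequality the resulting quantities $C_0^{\eps,\nu}$ and $\|\cdot\|_{X^{p,r}_{\eps,\nu}}$ are equivalent to ours.} The size of the data is
$$
C_0^{\eps,\nu}:=\|(a_0^\eps,\cQ u_0^\eps)\|^\ell_{\dot B^{d/2-1}_{2,1}}
+\|(\wt\eps\,\nabla a_0^\eps,\cQ u_0^\eps)\|^h_{\dot B^{d/p-1}_{p,1}}
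+\|\cP u_0^\eps\|_{\dot B^{d/p-1}_{p,r}\cap\dot B^{-1}_{\infty,1}},
$$
and that of the solution is
\begin{align*}
\|(a,u)\|_{X^{p,r}_{\eps,\nu}}:={}&\|(a,\cQ u)\|^\ell_{\wt L^\infty(\dot B^{d/2-1}_{2,1})}
+\nu\|(a,\cQ u)\|^\ell_{L^1(\dot B^{d/2+1}_{2,1})}\\
&+\|(\wt\eps\,\nabla a,\cQ u)\|^h_{\wt L^\infty(\dot B^{d/p-1}_{p,1})}
+\eps^{-1}\|a\|^h_{L^1(\dot B^{d/p}_{p,1})}+\nu\|\cQ u\|^h_{L^1(\dot B^{d/p+1}_{p,1})}\\
&+\|\cP u\|_{\wt L^\infty(\dot B^{d/p-1}_{p,r}\cap\dot B^{-1}_{\infty,1})}
+\nu\|\cP u\|_{\wt L^1(\dot B^{d/p+1}_{p,r}\cap\dot B^1_{\infty,1})}.
\end{align*}
Membership of $X^{p,r}_{\eps,\nu}$ also requires each quantity measured in a norm $\wt L^\infty(Z)$ to be continuous in time with values in $Z$ (weakly so for $Z=\dot B^{d/p-1}_{p,\infty}$).

On the torus, $a_0^\eps$ has mean zero. The mean of the velocity, which is not conserved, is counted in $\cP u^\eps$ and ignored by the norms. We assume it bounded at time $0$, uniformly in $\eps$.

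\begin{thm}[Danchin and He \cite{DH}]\label{th:main}
Assume that $1\leq r\leq p/(p-2)$ and that
\begin{itemize}
\item $2\leq p<4$ if $d=2$;
\item $2\leq p\leq4$ if $d=3$;
\item $2\leq p<2d/(d-2)$, or $p=2d/(d-2)$ and $r=1$, if $d\geq4$.
\end{itemize}
There are positive constants $\eta$ and $C$, depending only on $d,p,r$ and on the functions $P$, $\lambda/\nu$, $\mu/\nu$, such that the following holds whenever $C_0^{\eps,\nu}\leq\eta\nu$.

System \eqref{eq:NSC} with data $(a_0^\eps,u_0^\eps)$ has a global solution in $X^{p,r}_{\eps,\nu}$, and
\begin{equation}\label{eq:bound}
\|(a^\eps,u^\eps)\|_{X^{p,r}_{\eps,\nu}}\leq CC_0^{\eps,\nu}.
\end{equation}

As $\eps\to0$ we have $\cQ u^\eps\rightharpoonup0$. If $\cP u_0^\eps\rightharpoonup v_0$, then $\cP u^\eps$ tends in the sense of distributions to the solution $v$ of \eqref{eq:NS}.

If moreover $\Omega=\R^d$ and
\begin{equation}\label{eq:sigma}
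0\leq\sigma\leq\frac{d-1}2\Bigl(\frac12-\frac1p\Bigr),\qquad\sigma<\frac{2d}p-1,
\end{equation}
then, with a constant $C_\sigma$ that also depends on $\sigma$,
\begin{equation}\label{eq:rate1}
\nu^{1/2}\|(a^\eps,\cQ u^\eps)\|_{\wt L^2(\dot B^{d/p-\sigma}_{p,1})}\leq C_\sigma C_0^{\eps,\nu}\wt\eps^{\,\sigma},
\end{equation}
\begin{multline}\label{eq:rate2}
\|\cP u^\eps-v\|_{\wt L^\infty(\dot B^{d/p-1-\sigma}_{p,r})}+\mu\|\cP u^\eps-v\|_{\wt L^1(\dot B^{d/p+1-\sigma}_{p,r})}\\
\leq C_\sigma\bigl(\|\cP u_0^\eps-v_0\|_{\dot B^{d/p-1-\sigma}_{p,r}}+C_0^{\eps,\nu}\wt\eps^{\,\sigma}\bigr).
\end{multline}
\end{thm}

\noindent We add three comments.
\begin{enumerate}
\item For $d\geq3$, the rates of \cite{DH} are the case $\sigma=1/2-1/p$, which always satisfies \eqref{eq:sigma}. For $d=2$, put $\sigma=c(1/2-1/p)$. Then \eqref{eq:sigma} becomes their condition $0\leq c\leq1/2$, $c<(8-2p)/(p-2)$. For $d\geq4$ our range is somewhat larger. A dimension-free formulation of this kind is used in \cite{F}.
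\item The limit $v$ is the only solution of \eqref{eq:NS} that is small in $\wt L^\infty(\dot B^{d/p-1}_{p,r})\cap\wt L^1(\dot B^{d/p+1}_{p,r})$. It is thus the solution of \cite{Ch}, but we shall not use that work.
\item As in \cite{DH}, uniqueness for \eqref{eq:NSC} is not part of the statement. We do not discuss their separate theorem on heat conducting fluids.
\end{enumerate}

Define $p^*$ by $1/p+1/p^*=1/2$. The assumptions on $p$ and $r$ will be used in the form
\begin{equation}\label{eq:p}
2\leq p\leq p^*,\quad p<2d,\quad d\leq p^*,\quad r\leq\frac p{p-2},\quad r=1\ \text{ if }\ p^*=d.
\end{equation}
In particular, \eqref{eq:sigma} implies $\sigma\leq(d-1)/(2p^*)<1/2$.

\section{Global solutions for fixed $\eps$ and $\nu$}\label{s:glob}

The change of unknowns
\begin{equation}\label{eq:change}
(a,u)(t,x):=\eps(a^\eps,u^\eps)(\eps^2\nu t,\eps\nu x)
\end{equation}
turns $\eps$ and $\nu$ into $1$. It divides the viscosity functions by $\nu$, and we keep their names. In the new variables we let $j$ run over $\Z+\log_2\wt\eps$, which affects none of our constants. Then $j$ is low when $j\leq j_0$, and for $z^\eps$ and $z$ related by \eqref{eq:change},
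\begin{equation}\label{eq:scale}
\|z^\eps\|_{\wt L^m(\dot B^{d/q+s}_{q,\varrho})}=\nu^{1-1/m}\,\wt\eps^{\,2/m-1-s}\|z\|_{\wt L^m(\dot B^{d/q+s}_{q,\varrho})}.
\end{equation}
The new data have size $X_0=C_0^{\eps,\nu}/\nu\leq\eta$, and \eqref{eq:bound} becomes $X:=\|(a,u)\|_{X^{p,r}_{1,1}}\lesssim X_0$.

With $w:=\cQ u$, so that $\Delta w=\nabla\dv u$, the system reads
\begin{equation}\label{eq:sys}
\partial_ta+\dv w=N,\qquad\partial_tu-\mu\Delta\cP u-\Delta w+\nabla a=G,
\end{equation}
where $N=-\dv(au)$ and
\begin{gather*}
G=G(a,u):=-u\cdot\nabla u+g_1(a)\nabla a+V,\\
V:=g_2(a)\Delta\cP u+g_3(a)\Delta w+D(u)\nabla g_4(a)+\dv u\,\nabla g_5(a).
\end{gather*}
The functions $g_i$ are smooth and vanish at $0$. We modify them outside $[-1/2,1/2]$ so that they have compact support. This is harmless, since our solution will satisfy $|a|\leq1/2$.

We work with four scales of spaces:
\begin{gather*}
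A^s_m:=\wt L^m(\dot B^{d/2+s}_{2,1}),\qquad B^s_m:=\wt L^m(\dot B^{d/p+s}_{p,1}),\\
F^s_m:=\wt L^m(\dot B^{d/p+s}_{p,r}),\qquad E^s_m:=F^s_m\cap\wt L^m(\dot B^s_{\infty,1}).
\end{gather*}
Bernstein's inequality gives $A^s_m\hookrightarrow B^s_m\hookrightarrow E^s_m\hookrightarrow F^s_m$, and $E^0_m\hookrightarrow L^m(L^\infty)$. The next lemma collects the standard rules for the paraproduct $T$ and the remainder $R$ in this notation. Its proof is in the appendix.

\begin{lem}\label{l:rules}
The following maps are bounded. Time exponents are omitted and follow H\"older's rule.
\begin{enumerate}
\item[(i)] $T:L^\infty\times Z^t\to Z^t$ for $Z\in\{B,E,F\}$, and $T:F^s\times F^t\to F^{s+t}$ for $s<0$.
\item[(ii)] $T:E^{-1}\times E^t\to A^{t-1}$.
\item[(iii)] $R:B^s\times E^t\to A^{s+t}$ and $R:F^s\times F^t\to F^{s+t}$ for $s+t>-2d/p$.
\item[(iv)] $R:E^0\times E^0\to A^0$.
\item[(v)] The product, from $B^0\times B^s$ to $B^s$, for $s\in\{-1,0\}$.
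\end{enumerate}
Moreover, $\|g(a)\|_{B^0_m}\lesssim\|a\|_{B^0_m}$ if $g$ is smooth, $g(0)=0$ and $\|a\|_{L^\infty}\lesssim1$.
\end{lem}

Fix $\gamma$ with $1/2<\gamma<\min(1,d/p)$. We shall also use the local bounds
\begin{gather}
E^0_m\hookrightarrow L^m(H^\gamma_\loc),\qquad E^{-1}_m\hookrightarrow L^m(H^{-1}_\loc),\label{eq:loc}\\
\Bigl|\int\phi\,f\,\partial z\,dx\Bigr|\leq C_\phi\|f\|_{H^{1/2}(K)}\|z\|_{H^{1/2}(K)},\label{eq:dual}
\end{gather}
for $\phi\in\cC^\infty_c$ and $K$ a ball containing its support. The first embedding holds because the blocks $j\leq0$ sum in $W^{1,\infty}$, while $\|\phi z_j\|_{H^\gamma}\lesssim2^{j\gamma}\|z_j\|_{L^p}$ for $j>0$. The second follows by writing $z_j=\dv\nabla\Delta^{-1}z_j$. Inequality \eqref{eq:dual} is the duality between $H^{1/2}$ and $H^{-1/2}$. It gives a meaning to all the products below. By density, Bony's decomposition and the Leibniz and chain rules apply to them.

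\smallbreak
\emph{The torus.} Let $L$ be the period after rescaling, and $j_*$ the largest index with $\frac832^{j_*}\leq2\pi/L$. The blocks $j\leq j_*$ vanish. In the proofs we redefine $z_{j_*}$ to be the mean $\langle z\rangle$, and $\dot S_j$ to be $\sum_{k<j}\dot\Delta_k$. This is a dilate of the usual nonhomogeneous decomposition, so Bernstein's inequality and Lemma \ref{l:rules} hold uniformly in $L$. We first solve \eqref{eq:sys} for mean free $(a,u)$, with $u_0-\langle u_0\rangle$ and $G-\langle G\rangle$ in place of $u_0$ and $G$. The mean velocity is restored at the end of the section.

\subsection{A priori estimates}

Let $W:=\bigcap_kW^{k,p}$ and $H^\infty:=\bigcap_kH^k$. Since $2\leq p\leq4$, we have $H^\infty\subset W$, and the product of two elements of $W$ lies in $H^\infty$. Given $(\bar a,\bar u)$, consider the \emph{linear} problem made of \eqref{eq:sys} and
\begin{equation}\label{eq:lin}
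N=-\dv(a\bar u),\qquad G=G(\bar a,\bar u).
\end{equation}
In this subsection norms are taken over $[0,T]$, and $\bar X$ is the norm of $(\bar a,\bar u)$ in $X^{p,r}_{1,1}$.

\begin{prop}\label{p:apriori}
Let $(a,u)$ and $(\bar a,\bar u)$ be bounded on $[0,T]$ with values in $W$ and satisfy \eqref{eq:sys}, \eqref{eq:lin}. If $X_0<\infty$ and $\bar X\leq1$, then $X$ is finite and
\begin{equation}\label{eq:apriori}
X\leq C_1\bigl(X_0+\bar X^2+\bar XX\bigr),
\end{equation}
with $C_1$ independent of $T$.
\end{prop}

The first two steps of the proof use neither the equations nor smoothness. They apply to any pairs with $X<\infty$ and $\bar X\leq1$.

\subsubsection*{Step 1: the factors}

Bernstein's inequality and H\"older's inequality in time give
\begin{equation}\label{eq:size}
\|\cP u\|_{E^{-1}_\infty\cap E^0_2\cap E^1_1}+\|w\|_{B^{-1}_\infty\cap B^0_2\cap B^1_1}
+\|a\|_{B^{-1}_\infty\cap B^0_\infty\cap B^0_2}\lesssim X.
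\end{equation}
Set $f^\flat:=\sum_{j\leq j_0+5}f_j$. As only five high blocks are involved, we also have
\begin{equation}\label{eq:flat}
\|f^\flat\|_{E^{-1}_\infty\cap E^1_1}\lesssim X\qquad\text{for }f\in\{a,\ \cP u,\ w,\ \nabla\cP u,\ \nabla w\}.
\end{equation}
If $X\leq1$, then each $g_i(a)$ obeys the same bounds \eqref{eq:size} and \eqref{eq:flat} as $a$. Indeed, write $g_i(a)=g_i'(0)a+a\,\wt g(a)$ with $\wt g(0)=0$. By Lemma \ref{l:rules}, $\wt g(a)$ is bounded in $B^0_\infty\cap B^0_2$. Hence $a\,\wt g(a)$ is bounded in $B^{-1}_\infty\cap B^0_\infty\cap B^0_1$ by (v), which is enough.

\subsubsection*{Step 2: the nonlinear terms}

We claim that
\begin{align}
\|G\|^\ell_{A^{-1}_1}+\|G\|_{E^{-1}_1}+\|\cQ G\|_{B^{-1}_1}&\lesssim\bar X^2,\label{eq:G}\\
\|N\|^\ell_{A^{-1}_1}+\|N\|_{B^{-1}_1}+\|N+T_{\bar u}\cdot\nabla a\|_{B^0_1}&\lesssim\bar XX.\label{eq:N}
\end{align}
Omit the bars for a moment. Then $G$ and $N$ are sums of products $f\,\partial z$ with $f\in E^0_m$, $z\in E^0_{m'}$ and $1/m+1/m'=1$. The pairs $(f,z)$ are
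$$
\begin{array}{ll}
m=2:&(\cP u,\cP u),\quad(w,\cP u),\quad(u,w),\quad(g_1(a),a),\quad(u,a),\quad(a,w);\\[.5ex]
m=\infty:&(g_2(a),\nabla\cP u),\quad(g_3(a),\nabla w);\\[.5ex]
m=1:&(\nabla u,g_4(a)),\quad(\nabla u,g_5(a)).
\end{array}
$$
All factors satisfy \eqref{eq:flat}. In every pair but the first, one factor lies in $B^0$ with the same time exponent. Decompose
$$
f\,\partial z=T_f\partial z+T_{\partial z}f+R(f,\partial z).
$$
The last two terms belong to $A^{-1}_1$ by (ii) and (iii). For the first pair, use instead that the remainder is $\sum_i\partial_iR(\cP u^i,\cP u)$, and apply (iv). As for $T_f\partial z$:
\begin{itemize}
\item Its low blocks are those of $T_{f^\flat}\partial z^\flat$, which is in $A^{-1}_1$ by (ii) and \eqref{eq:flat}.
\item By (i), it is in $E^{-1}_1$, and it is in $B^{-1}_1$ whenever $z\in B^0_{m'}$.
\item In the remaining cases $f$ is a scalar and $z$ is a divergence free field, namely $\cP u$ or $\partial_k\cP u$. Then $\dv T_f\partial z=\sum_iT_{\partial_if}\partial z^i$ is in $A^{-2}_1$ by (ii). So $\cQ T_f\partial z\in A^{-1}_1$.
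\end{itemize}
This proves \eqref{eq:G} and bounds the first two terms of \eqref{eq:N}. For the third, write
$$
-N-T_{\bar u}\cdot\nabla a=a\dv\cQ\bar u+T_{\nabla a}\cdot\bar u+R(\nabla a,\bar u),
$$
and apply (v), (ii) and (iii), with $a\in B^0_\infty$, $\cQ\bar u\in B^1_1$ and $\bar u\in E^1_1$.

\subsubsection*{Step 3: the solenoidal part and the low frequencies}

We have $\partial_t\cP u-\mu\Delta\cP u=\cP G$, so \eqref{eq:heat} and \eqref{eq:G} yield
\begin{equation}\label{eq:Pu}
\|\cP u\|_{E^{-1}_\infty\cap E^1_1}\lesssim X_0+\bar X^2.
\end{equation}
Next, set $y:=w+\nabla a$. The term $\Delta w$ cancels in its equation:
\begin{equation}\label{eq:wy}
\partial_tw-\Delta w+\nabla a=\cQ G,\qquad\partial_ty+\nabla a=\cQ G+\nabla N.
\end{equation}
Let $j\leq j_0$. By Duhamel's formula $(a_j,w_j)$ stays in $L^2$, since its data and source terms are in $L^2$. The quantity $\mathcal L^2:=2\|a_j\|_{L^2}^2+\|w_j\|_{L^2}^2+\|y_j\|_{L^2}^2$ is equivalent to $\|(a_j,w_j)\|_{L^2}^2$, and
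$$
\frac12\frac d{dt}\mathcal L^2+\|(\nabla a_j,\nabla w_j)\|_{L^2}^2
=2(N_j|a_j)+(\cQ G_j|w_j)+(\cQ G_j+\nabla N_j|y_j).
$$
Thus $\mathcal L'+c4^j\mathcal L\lesssim\|(N_j,G_j)\|_{L^2}$. Integrating and summing, we get
\begin{equation}\label{eq:low}
\|(a,w)\|^\ell_{A^{-1}_\infty\cap A^1_1}\lesssim X_0+\|(N,G)\|^\ell_{A^{-1}_1}.
\end{equation}
The right-hand side is finite, because $\|N\|^\ell_{A^{-1}_1}\lesssim\|a\bar u\|_{L^1(L^2)}$. The high frequency part of $X$ is finite by smoothness. Hence $X<\infty$, and \eqref{eq:N} is available.

\subsubsection*{Step 4: the high frequencies}

Since $\nabla a=y-w$, the second equation of \eqref{eq:wy} gives
\begin{gather*}
\partial_ty_j+\bar u\cdot\nabla y_j+\tfrac1p(\dv\bar u)y_j+y_j=w_j+\cQ G_j+K_j,\\
K_j:=\nabla N_j+\bar u\cdot\nabla y_j+\tfrac1p(\dv\bar u)y_j.
\end{gather*}
Multiply by $|y_j|^{p-2}y_j$ and integrate. The two terms in $\bar u$ on the left cancel, so
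$$
\|y_j\|_{L^\infty(L^p)}+\|y_j\|_{L^1(L^p)}\leq2\|w_j\|_{L^1(L^p)}+CM_j,
$$
where $M_j:=\|(\nabla a_j,w_j)(0)\|_{L^p}+\|(\cQ G_j,K_j)\|_{L^1(L^p)}$. Applying \eqref{eq:heat} to $\partial_tw-\Delta w=w-y+\cQ G$, we then find
$$
\|w_j\|_{L^\infty(L^p)}+4^j\|w_j\|_{L^1(L^p)}\leq3C_d\|w_j\|_{L^1(L^p)}+CM_j.
$$
Fix $j_0\geq0$ with $4^{j_0}\geq6C_d$. For $j>j_0$ the first term on the right is absorbed, and therefore
\begin{equation}\label{eq:high}
\|(\nabla a_j,w_j)\|_{L^\infty(L^p)}+\|(\nabla a_j,4^jw_j)\|_{L^1(L^p)}\lesssim M_j.
\end{equation}
To bound $K_j$, write it as
$$
K_j=\nabla\ddj(N+T_{\bar u}\cdot\nabla a)+\bar u\cdot\nabla w_j+\tfrac1p(\dv\bar u)y_j-R_j,
$$
with $R_j:=\nabla\ddj(T_{\bar u}\cdot\nabla a)-\bar u\cdot\nabla(\nabla a_j)$. If $\psi_j$ is the kernel of $\nabla\ddj$, then
$$
R_j(x)=\sum_{|k-j|\leq4}\int_{\R^d}\psi_j(x')\bigl(\dot S_{k-1}\bar u(x-x')-\bar u(x)\bigr)\cdot\nabla a_k(x-x')\,dx'.
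$$
The bracket is $O\bigl((2^{-j}+|x'|)\|\nabla\bar u\|_{L^\infty}\bigr)$, and $\int(2^{-j}+|x'|)|\psi_j|\,dx'\lesssim1$. So $\|R_j\|_{L^p}\lesssim\|\nabla\bar u\|_{L^\infty}\sum_{|k-j|\leq4}\|\nabla a_k\|_{L^p}$. With \eqref{eq:N} and \eqref{eq:size}, this gives
\begin{multline*}
\sum_{j>j_0}2^{j(d/p-1)}\|K_j\|_{L^1(L^p)}\\
\lesssim\bar XX+\|\bar u\|_{L^2(L^\infty)}\|w\|_{B^0_2}+\|\nabla\bar u\|_{L^1(L^\infty)}\|(\nabla a,w)\|_{B^{-1}_\infty}\lesssim\bar XX.
\end{multline*}
Sum \eqref{eq:high} with the weights $2^{j(d/p-1)}$, add \eqref{eq:Pu} and \eqref{eq:low}, and use \eqref{eq:G} and \eqref{eq:N}. This is \eqref{eq:apriori}.\qed

\subsection{Construction of the solution}\label{ss:exist}

\subsubsection*{The delayed system}

For $n\geq1$, take the data $\sum_{|j|\leq n}\ddj(a_0,u_0)$. They belong to $W$ and have size at most $C_2X_0$. We solve \eqref{eq:sys}, \eqref{eq:lin} with
$$
(\bar a,\bar u)(t):=(a,u)(t-1/n)\ \text{ for }t\geq1/n,\qquad(\bar a,\bar u)(t):=0\ \text{ for }t<1/n.
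$$
Let $(a_L,u_L)\in\cC(\R_+;W)$ be the solution with $N=G=0$. It is given by a smooth Fourier multiplier acting on data with compact spectrum. On each interval $[k/n,(k+1)/n]$, the pair $(\bar a,\bar u)$ is already known. There $(a',u'):=(a-a_L,u-u_L)$, which vanishes at time $0$, has to solve the linear system
$$
\partial_ta'+\dv u'+\dv(a'\bar u)=-\dv(a_L\bar u),\qquad
\partial_tu'-\mu\Delta\cP u'-\Delta\cQ u'+\nabla a'=G.
$$
The right-hand sides are bounded in $H^\infty$. The acoustic terms are skew-symmetric and the viscous terms are dissipative, so for every integer $s\geq0$,
$$
\frac d{dt}\|(a',u')\|_{H^s}\lesssim\|\bar u\|_{W^{s+1,\infty}}\|a'\|_{H^s}+\|(\dv(a_L\bar u),G)\|_{H^s}.
$$
The same inequality holds for the Friedrichs truncations of this system, and their weak limit is a solution that is continuous with values in $H^\infty$. We thus obtain a global solution $(a^n,u^n)\in\cC(\R_+;W)$ of the delayed system.

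Set $M:=4C_1C_2X_0$, and take $\eta$ so small that $M\leq1$ and $C_1M\leq1/4$. The norm $\bar X$ on $[0,(k+1)/n]$ equals the norm $X$ on $[0,k/n]$, and is zero for $k=0$. If it is at most $M$, then \eqref{eq:apriori} gives $X\leq M/2+X/4$ on $[0,(k+1)/n]$. By induction on $k$,
\begin{equation}\label{eq:unif}
\|(a^n,u^n)\|_{X^{p,r}_{1,1}}\leq M\quad\text{on }\R_+.
\end{equation}

\subsubsection*{Passing to the limit}

We use the Aubin-Lions-Simon lemma \cite[Cor.~4]{S} in the following form. Let $1\leq m<\infty$. A family bounded in $L^m_\loc(\R_+;H^\gamma_\loc)$, whose time derivatives are bounded in $L^1_\loc(\R_+;H^{-2}_\loc)$, is relatively compact in $L^m_\loc(\R_+;H^{1/2}_\loc)$. Here and below, $\R_+$ includes $t=0$.

By \eqref{eq:size} and \eqref{eq:loc}, the sequences $(a^n,u^n)$, $\nabla u^n$ and $g_i(a^n)$ are bounded in $L^m(H^\gamma_\loc)$ with $m=2$, $1$ and $\infty$ respectively. By the equations, \eqref{eq:G} and \eqref{eq:N}, $\partial_t(a^n,u^n)$ is bounded in $L^1_\loc(H^{-1}_\loc)$. So along a subsequence,
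\begin{gather*}
(a^n,u^n)\to(a,u)\ \text{ in }L^2_\loc(H^{1/2}_\loc),\qquad\nabla u^n\to\nabla u\ \text{ in }L^1_\loc(H^{1/2}_\loc),\\
g_i(a^n)\rightharpoonup g_i(a)\ \text{ weakly $*$ in }L^\infty(H^{1/2}_\loc).
\end{gather*}
The delayed sequences have the same limits. Recall that $\Delta w=\nabla\dv u$ and $\Delta\cP u=\Delta u-\nabla\dv u$. Thus each nonlinear term is a product $f\,\partial z$ in which one factor converges strongly and the other at least weakly, with dual time exponents. By \eqref{eq:dual} we may pass to the limit against test functions in $\cC^\infty_c(\R_+\times\Omega)$. Hence $(a,u)$ solves the nonlinear system with data $(a_0,u_0)$.

The blocks converge too, since $(a^n,u^n)$ is bounded in $L^2(L^\infty)$. By Fatou's lemma, $X\lesssim X_0$. The uniform bound $\|\dot S_j(a^n,u^n)\|_{L^\infty}\lesssim2^j$ also passes to the limit, so $(a,u)$ is the sum of its blocks. For small $\eta$, \eqref{eq:size} gives $|a|\leq1/2$.

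Now apply Step 2 with $(\bar a,\bar u)=(a,u)$. The time derivative of each block is locally integrable with values in the Lebesgue spaces in which that block is measured. So the blocks are continuous in time. The $\wt L^\infty$ bounds make their series converge uniformly in time, except in $\dot B^{d/p-1}_{p,\infty}$, where we get weak continuity. Thus $(a,u)\in X^{p,r}_{1,1}$.

On the torus, finally, set
\begin{equation}\label{eq:mean}
U(t):=\langle u_0\rangle+\int_0^t\langle G\rangle\,d\tau,\qquad\xi(t):=\int_0^tU\,d\tau.
\end{equation}
Then $(a,u+U)(t,x-\xi(t))$ solves the true system with the true data, and has the same norm. Undoing \eqref{eq:change} proves the first part of Theorem \ref{th:main}.

\section{The low Mach number limit: weak convergence}

We begin with two product laws, which also serve in the next section. Let $0\leq\sigma\leq1/2$ with $\sigma<2d/p-1$, and put $Y^\sigma:=F^{-1-\sigma}_\infty\cap F^{1-\sigma}_1$. Then
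\begin{align}
\|f\,\partial z\|_{F^{-1-\sigma}_1}+\|z\,\partial f\|_{F^{-1-\sigma}_1}&\leq C_\sigma\|f\|_{B^{-\sigma}_m}\|z\|_{E^0_{m'}},\label{eq:prod1}\\
\|f\cdot\nabla z\|_{F^{-1-\sigma}_1}+\|z\cdot\nabla f\|_{F^{-1-\sigma}_1}&\leq C\|f\|_{Y^\sigma}\|z\|_{Y^0}\quad\text{if }\dv f=\dv z=0.\label{eq:prod2}
\end{align}
Both follow from Bony's decomposition, (i) and (iii). In \eqref{eq:prod1}, the low frequency factor of each paraproduct is bounded or has a negative index, and the remainder has index $-1-\sigma>-2d/p$. In \eqref{eq:prod2}, we measure the low frequency factor in $L^\infty$ in time, and write the remainder as the divergence of a term of index $-\sigma$. This makes $C$ independent of $\sigma$.

Since $B^{-1}_\infty\cap B^0_\infty\hookrightarrow B^{-\sigma}_\infty$, we may apply \eqref{eq:prod1} to $(f,z)=(g_i(a),\nabla u)$. In the variables of Section \ref{s:glob}, this gives
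\begin{equation}\label{eq:V}
\|V\|_{F^{-1-\sigma}_1}\lesssim X_0^2.
\end{equation}

Return to the original variables. We may take $\nu=1$, after replacing $(a^\eps,u^\eps)(t)$ by $\nu^{-1}(a^\eps,u^\eps)(t/\nu)$ and $\eps$ by $\wt\eps$. Write $v^\eps:=\cP u^\eps$ and $w^\eps:=\cQ u^\eps$. By \eqref{eq:scale}, \eqref{eq:size} and \eqref{eq:G}, the following hold uniformly in $\eps$:
\begin{itemize}
\item $(a^\eps,u^\eps)$ is bounded in $E^0_2$, and $w^\eps$ in $B^{-1}_\infty$;
\item $\|v^\eps\|_{Y^0}\lesssim\eta$, and $\partial_tv^\eps$ is bounded in $L^1(H^{-1}_\loc)$.
\end{itemize}
On the torus, the bounds on $u^\eps$ and $v^\eps$ refer to their mean free parts. The mean $\langle u^\eps\rangle$ stays bounded by \eqref{eq:mean} and \eqref{eq:G}. It adds to $\partial_tv^\eps$ only the term $-\langle u^\eps\rangle\cdot\nabla v^\eps$, which is bounded in $L^1(L^\infty)$. On either domain, \eqref{eq:V} with a small $\sigma>0$ shows that the term $V^\eps$ corresponding to $V$ is $O(\eps^\sigma)$ in $F^{-1-\sigma}_1$.

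The mass equation gives $\dv w^\eps=-\eps\bigl(\partial_ta^\eps+\dv(a^\eps u^\eps)\bigr)\to0$ in the sense of distributions. A weak limit point of $w^\eps$ is therefore curl free, divergence free and in $B^{-1}_\infty$, so it is zero. Hence $w^\eps\rightharpoonup0$ in $L^2(H^{1/2}_\loc)$.

By the Aubin-Lions-Simon lemma, $v^\eps\to v$ strongly in $L^2_\loc(H^{1/2}_\loc)$ along a subsequence. Test the velocity equation against a divergence free $\phi\in\cC_c^\infty(\R_+\times\Omega)$, as in \cite{LM}. All gradients drop out, among them $w^\eps$, the pressure term and $w^\eps\cdot\nabla w^\eps=\frac12\nabla|w^\eps|^2$. What is left is
\begin{multline*}
\iint v^\eps\cdot(\partial_t\phi+\mu\Delta\phi)+\int\cP u_0^\eps\cdot\phi(0)\\
=\iint\bigl(v^\eps\cdot\nabla v^\eps+v^\eps\cdot\nabla w^\eps+w^\eps\cdot\nabla v^\eps-V^\eps\bigr)\cdot\phi.
\end{multline*}
By \eqref{eq:dual}, the right-hand side tends to $\iint(v\cdot\nabla v)\cdot\phi$. So $v$ solves \eqref{eq:NS}, and $\|v\|_{Y^0}\lesssim\eta$ by Fatou's lemma. On the torus the mean of $v$ is constant, and a Galilean change of frame removes it.

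If $v'$ is another such solution, then \eqref{eq:heat} and \eqref{eq:prod2} with $\sigma=0$ give $\|v-v'\|_{Y^0}\leq C\eta\|v-v'\|_{Y^0}$. So $v=v'$ for small $\eta$, and the whole family converges.

\section{The low Mach number limit: rates in the whole space}

Let $\Omega=\R^d$ and assume \eqref{eq:sigma}. We go back to the variables \eqref{eq:change}, rescale $v$ in the same way, and set $\du:=\cP u-v$. By \eqref{eq:scale}, Inequalities \eqref{eq:rate1} and \eqref{eq:rate2} amount to
\begin{equation}\label{eq:goal}
\|(a,w)\|_{B^{-\sigma}_2}\lesssim X_0\qquad\text{and}\qquad
\|\du\|_{Y^\sigma}\lesssim\|\du(0)\|_{\dot B^{d/p-1-\sigma}_{p,r}}+X_0.
\end{equation}

\subsubsection*{The acoustic part}

For high frequencies, the first inequality is contained in \eqref{eq:size}. For $j\leq j_0$, set $\zeta_j:=a_j+i|D|^{-1}\dv w_j$. Its norm in $L^2$ or $L^p$ is equivalent to that of $(a_j,w_j)$. By \eqref{eq:sys},
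$$
\partial_t\zeta_j-i|D|\zeta_j=h_j,\qquad\|h_j\|_{L^2}\lesssim4^j\|w_j\|_{L^2}+\|(N_j,G_j)\|_{L^2}.
$$
Let $\Pi_j:=\dot\Delta_{j-1}+\ddj+\dot\Delta_{j+1}$. The classical dispersive inequality \cite[Prop.~8.15]{BCD} states that
$$
\|e^{it|D|}\Pi_j^2\|_{L^1\to L^\infty}\lesssim2^{jd}(1+2^j|t|)^{-(d-1)/2}.
$$
Interpolating with the $L^2$ bound, and using $2\sigma\leq(d-1)/p^*$, we get
$$
\|e^{it|D|}\Pi_j^2\|_{L^{p'}\to L^p}\lesssim2^{2jd/p^*}(2^j|t|)^{-2\sigma}.
$$
As $2\sigma<1$, the integral of the right-hand side over $|t|\leq4^{-j}$ is $O(\Lambda_j^2)$, where $\Lambda_j:=2^{j(d/p^*+\sigma-1)}$. Let $I$ be an interval of length $4^{-j}$, and $\mathcal U:f\mapsto e^{it|D|}\Pi_jf$. By Young's inequality in time, $\mathcal U\mathcal U^*$ maps $L^2(I;L^{p'})$ to $L^2(I;L^p)$ with norm $O(\Lambda_j^2)$. Hence $\mathcal U$ maps $L^2$ to $L^2(I;L^p)$ with norm $O(\Lambda_j)$.

Duhamel's formula, started at any $t_0\in I$, and Minkowski's inequality now give
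$$
\|\zeta_j\|_{L^2(I;L^p)}\lesssim\Lambda_j\bigl(\|\zeta_j(t_0)\|_{L^2}+\|h_j\|_{L^1(I;L^2)}\bigr).
$$
Average over $t_0\in I$, and sum over a partition of $\R_+$ into such intervals. The result is
$$
2^{j(d/p-\sigma)}\|\zeta_j\|_{L^2(L^p)}\lesssim2^{j(d/2-1)}\bigl(4^j\|(a_j,w_j)\|_{L^1(L^2)}+\|(N_j,G_j)\|_{L^1(L^2)}\bigr).
$$
By \eqref{eq:G} and \eqref{eq:N}, the sum of the right-hand side over $j\leq j_0$ is $O(X+X^2)$. This proves the first half of \eqref{eq:goal}.

\subsubsection*{The solenoidal part}

We have
\begin{gather*}
\partial_t\du-\mu\Delta\du=-\cP(\cP u\cdot\nabla\du+\du\cdot\nabla v)+\cP S,\\
S:=V-\cP u\cdot\nabla w-w\cdot\nabla\cP u.
\end{gather*}
Apply \eqref{eq:prod1} to $(f,z)=(w,\cP u)$ with $m=2$. The acoustic bound and \eqref{eq:V} yield $\|S\|_{F^{-1-\sigma}_1}\lesssim X_0^2$. Duhamel's formula reads $\du=z+\mathcal K\du$, where $z$ solves the heat equation with data $\du(0)$ and source $\cP S$. By \eqref{eq:heat},
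$$
\|z\|_{Y^\sigma}\lesssim\|\du(0)\|_{\dot B^{d/p-1-\sigma}_{p,r}}+X_0^2.
$$
By \eqref{eq:heat} and \eqref{eq:prod2}, the linear operator $\mathcal K$ has norm at most $C\eta\leq1/2$ on the divergence free fields of both $Y^0$ and $Y^\sigma$. Since $\du\in Y^0$, we have $\du=\sum_{n\geq0}\mathcal K^nz$. Therefore $\|\du\|_{Y^\sigma}\leq2\|z\|_{Y^\sigma}$. This is the second half of \eqref{eq:goal}, and Theorem \ref{th:main} is proved.\qed

\section{Appendix}

Bony's decomposition \cite{Bony} is $fz=T_fz+T_zf+R(f,z)$, where
$$
T_fz:=\sum_k\dot S_{k-1}f\,z_k,\qquad R(f,z):=\sum_{|k-l|\leq1}f_kz_l.
$$
The $k$-th term of $T_fz$ contributes only to the blocks $|j-k|\leq4$, and that of $R(f,z)$ only to the blocks $j\leq k+3$. Let $1/q=1/q_1+1/q_2\leq1$ and $1/\varrho\leq1/\varrho_1+1/\varrho_2$. H\"older's inequality and Young's inequality for series give the usual bounds \cite[Section~2.6]{BCD}:
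\begin{gather}
T:L^{q_1}\times\dot B^t_{q_2,\varrho}\to\dot B^t_{q,\varrho},\label{eq:T0}\\
T\ (\text{if }s<0)\ \text{ and }\ R\ (\text{if }s+t>0):\quad
\dot B^s_{q_1,\varrho_1}\times\dot B^t_{q_2,\varrho_2}\to\dot B^{s+t}_{q,\varrho}.\label{eq:TR}
\end{gather}
They hold equally in the spaces $\wt L^m$, with H\"older's rule for the time exponents.

\begin{proof}[Proof of Lemma \ref{l:rules}]
Item (i) is \eqref{eq:T0} and \eqref{eq:TR} with $q_1=\infty$. For (iii), take $q_1=q_2=p$ in \eqref{eq:TR}, and then apply Bernstein's inequality, using $1\leq p/2\leq2$.

For (ii) and (iv), let $\theta:=p/p^*=p/2-1\in[0,1]$. We have $\|z_j\|_{L^{p^*}}\leq\|z_j\|_{L^p}^\theta\|z_j\|_{L^\infty}^{1-\theta}$, whence, as in \cite{DH},
$$
E^s_m\hookrightarrow\wt L^m(\dot B^{d/p^*+s}_{p^*,r^*}),\qquad\frac1{r^*}:=\frac\theta r+1-\theta.
$$
The condition $r\leq p/(p-2)$ means that $1/r+1/r^*\geq1$. So \eqref{eq:TR} with $(q_1,q_2)=(p^*,p)$ gives (iv), and gives (ii) when $p^*>d$. If $p^*=d$, then $r=r^*=1$ and $E^{-1}_m\hookrightarrow L^m(L^d)$, so (ii) follows from \eqref{eq:T0}.

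Item (v) follows from (i), (ii) and (iii), because $-1>-2d/p$.

For the last assertion we use Meyer's telescoping series
$$
g(a)=\sum_kb_ka_k,\qquad b_k:=\int_0^1g'(\dot S_ka+\tau a_k)\,d\tau.
$$
For every integer $l\geq0$ we have $\|\nabla^lb_k\|_{L^\infty}\lesssim2^{kl}$. Therefore
$$
\|\ddj(b_ka_k)\|_{L^m(L^p)}\lesssim\min(1,2^{l(k-j)})\|a_k\|_{L^m(L^p)}.
$$
Take $l>d/p$, multiply by $2^{jd/p}$, and sum over $j$ and $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin: {\em Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren der mathematischen Wissenschaften, {\bf 343}, Springer (2011).

\bibitem{Bony} J.-M. Bony: Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, {\em Ann. Sci. \'Ecole Norm. Sup.}, {\bf 14}, 209--246 (1981).

\bibitem{BD} D. Bresch and B. Desjardins: Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, {\em Comm. Math. Phys.}, {\bf 238}, 211--223 (2003).

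\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg: Partial regularity of suitable weak solutions of the Navier-Stokes equations, {\em Comm. Pure Appl. Math.}, {\bf 35}, 771--831 (1982).

\bibitem{CD} F. Charve and R. Danchin: A global existence result for the compressible Navier-Stokes equations in the critical $L^p$ framework, {\em Arch. Ration. Mech. Anal.}, {\bf 198}, 233--271 (2010).

\bibitem{Ch} J.-Y. Chemin: Th\'eor\`emes d'unicit\'e pour le syst\`eme de Navier-Stokes tridimensionnel, {\em J. Anal. Math.}, {\bf 77} (1999).

\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang: Global well-posedness for compressible Navier-Stokes equations with highly oscillating initial velocity, {\em Comm. Pure Appl. Math.}, {\bf 63}, 1173--1224 (2010).

\bibitem{CG} R. Chen and Z. Guo: Heat-wave semigroup estimates and the compressible Navier-Stokes equations, arXiv:2611.22127.

\bibitem{D1} R. Danchin: Global existence in critical spaces for compressible Navier-Stokes equations, {\em Invent. Math.}, {\bf 141}, 579--614 (2000).

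\bibitem{D3} R. Danchin: Zero Mach number limit in critical spaces for compressible Navier-Stokes equations, {\em Ann. Sci. \'Ecole Norm. Sup.}, {\bf 35}, 27--75 (2002).

\bibitem{D4} R. Danchin: Zero Mach number limit for compressible flows with periodic boundary conditions, {\em Amer. J. Math.}, {\bf 124}, 1153--1219 (2002).

\bibitem{DH} R. Danchin and L. He: The incompressible limit in $L^p$ type critical spaces, {\em Math. Ann.}, {\bf 366}, 1365--1402 (2016); arXiv:1409.7323.

\bibitem{DG} B. Desjardins and E. Grenier: Low Mach number limit of viscous compressible flows in the whole space, {\em Proc. Roy. Soc. London Ser. A}, {\bf 455}, 2271--2279 (1999).

\bibitem{F} M. Fujii: Low Mach number limit of the global solution to the compressible Navier-Stokes system for large data in the critical Besov space, arXiv:2210.08743.

\bibitem{GV} J. Ginibre and G. Velo: Generalized Strichartz inequalities for the wave equation, {\em J. Funct. Anal.}, {\bf 133}, 50--68 (1995).

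\bibitem{GSY} Z. Guo, Z. Song and M. Yang: Global well-posedness for the 3D compressible Navier-Stokes equations in optimal Besov space, arXiv:2509.17005.

\bibitem{H} B. Haspot: Existence of global strong solutions in critical spaces for barotropic viscous fluids, {\em Arch. Ration. Mech. Anal.}, {\bf 202}, 427--460 (2011).

\bibitem{KM} S. Klainerman and A. Majda: Compressible and incompressible fluids, {\em Comm. Pure Appl. Math.}, {\bf 35}, 629--651 (1982).

\bibitem{LM} P.-L. Lions and N. Masmoudi: Une approche locale de la limite incompressible, {\em C. R. Acad. Sci. Paris S\'er. I Math.}, {\bf 329}, 387--392 (1999).

\bibitem{S} J. Simon: Compact sets in the space $L^p(0,T;B)$, {\em Ann. Mat. Pura Appl.}, {\bf 146}, 65--96 (1987).

\end{thebibliography}
\end{document}
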